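# Global well-posedness of the supercooled Stefan problem with kinetic undercooling in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solid in $\mathbb R^d$, $d\ge2$, grows with normal speed $g(u)$ and releases latent heat, while the undercooling $u$ diffuses equally in both phases. There is no surface tension. We prove global existence, uniqueness and Hölder stability for large data, through singularities and changes of topology. The result covers the standard law $g(u)=\beta u$, which degenerates at the melting temperature. It also covers all $C^{1,1}$ laws bounded between positive constants. For these laws it settles the uniqueness problem left open by Cardaliaguet, Ley and Monteillet.

## 1. Introduction

We study

$$
\partial_tu-\Delta u=-\kappa\,\partial_t\mathbf 1_{K(t)},\qquad V=g(u)\ \text{ on }\partial K(t),\qquad u(\cdot,0)=u_0,\quad K(0)=K_0. \tag{1.1}
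$$

Here $K(t)\subset\mathbb R^d$ is the solid, $V$ is its outward normal speed, and $\kappa$ is the latent heat. For $g(u)=\beta u$ this is the two-phase supercooled Stefan problem with kinetic undercooling. For positive, bell-shaped $g$ it models the crystallization of polymers.

### Previous results

Friedman and Velázquez [FV] proved short-time existence and uniqueness of smooth solutions of the polymer model. Su and Burger [SB] constructed global weak solutions for $d=2$.

The strongest result I know is that of Cardaliaguet, Ley and Monteillet [CLM, Theorem 1.2]. They prove global existence in all dimensions when $g$ is Lipschitz, $0<a\le g\le b$, $u_0$ is bounded and Lipschitz, and $K_0$ is compact with an interior ball condition. They write that "uniqueness of the solution is an open problem (even in dimension 2)". Uniqueness results exist for the less singular coupling in which the heat source is a volume term [BCLM].

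The law $g(u)=\beta u$ is excluded from [CLM]. Its global theory has been developed in one dimension [V, X, BS]. Multidimensional results such as [FH, YL] concern classical solutions of one-phase variants. Global weak solutions are known for two different problems: with surface tension added [So], and without the kinetic term [CKK]. For (1.1) with the linear law and general data in $d\ge2$, I know of no earlier global existence or uniqueness theorem.

### Solutions

Let $c\ge0$ be bounded and continuous on $\mathbb R^d\times[0,T]$. A *$c$-path* is a Lipschitz curve with $|\dot\gamma(s)|\le c(\gamma(s),s)$ a.e. A family of compact sets $K(t)$ with $K(0)=K_0$ *grows with speed $c$* if:

- **(F1)** every $x\in K(t)$ is the endpoint of a $c$-path on $[0,t]$ with $\gamma(s)\in K(s)$ for all $s$;
- **(F2)** if $0<\varepsilon<1$ and $\gamma$ is a $(1-\varepsilon)c$-path on $[t_0,t]$ with $\gamma(t_0)\in K(t_0)$, then $\gamma(t)\in K(t)$.

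One such family is the *reachable family*: $K(t)$ is the set of endpoints of $c$-paths on $[0,t]$ that start in $K_0$. These sets are compact by Arzelà–Ascoli.

**Definition.** A *solution* of (1.1) on $[0,T]$ is a pair $(u,K)$ such that $u$ is bounded and continuous, $u(\cdot,0)=u_0$, $K$ grows with speed $g(u)$, and the heat equation holds in distributions on $\mathbb R^d\times(0,T)$.

This class contains the level-set solutions of [CLM]; see Section 7. The *time of attachment* and the *front* are

$$
\theta(x)=\min\{t:x\in K(t)\},\qquad \Gamma(t)=\{\theta=t\}\ \ (t>0),\qquad \Gamma(0)=\partial K_0,
$$

with $\theta=\infty$ outside $K(T)$.

For $A\ge1$, call a set *$(n,A,r)$-thin* if, whenever $0<h\le\rho\le r$, its intersection with any ball of radius $\rho$ can be covered by $A(\rho/h)^n$ balls of radius $h$. Throughout we assume:

**(D)** $u_0$ is bounded and Lipschitz, $K_0$ is nonempty and compact, and $\partial K_0$ is $(d-1,A,1)$-thin.

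This allows finite unions of points and closures of bounded Lipschitz domains. It also allows compact sets with an interior ball condition, by Step 3 of Lemma 2.2.

Put $\omega(h)=h\log(e/h)$ for $h\le1$ and $\omega(h)=1$ for $h\ge1$. This function is concave and nondecreasing, and $\omega(h)\le2\sqrt h$.

### Results

**Theorem 1 (positive laws).** *Let $\kappa\in\mathbb R$. Let $g$ be Lipschitz, with $0<a\le g\le b$ and $g'$ locally Lipschitz. For every $T$, problem (1.1) has exactly one solution on $[0,T]$. It satisfies*

$$
|u(x,t)-u(y,s)|\le C\big(\omega(|x-y|)+|t-s|^{1/2}\big),\qquad \mathcal H^{d-1}(\Gamma(t)\cap B(x,\rho))\le C\rho^{d-1}. \tag{1.2}
$$

*If two sets of data satisfy $\|u_0^1-u_0^2\|_\infty+d_H(K_0^1,K_0^2)\le\delta_0\le1$, where $d_H$ is the Hausdorff distance, then*

$$
\sup_{t\le T}\Big(\|u_1(t)-u_2(t)\|_\infty+d_H(K_1(t),K_2(t))\Big)\le C\delta_0^{\,\nu}. \tag{1.3}
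$$

*The constants $C$ and $\nu>0$ depend only on $d,T,\kappa,g$ and on bounds for $A$, $\operatorname{diam}K_0$ and $\|u_0\|_{W^{1,\infty}}$.*

**Theorem 2 (degenerate laws).** *Let $\kappa>0$, $0\le u_0\le M$, and $u_0>0$ on $\partial K_0$. Let $g\in C^{1,1}_{\rm loc}(0,\infty)$, extended by zero to $(-\infty,0]$, and suppose that for some $\beta\ge1$*

$$
0<g(s)\le\beta s,\qquad |sg'(s)|\le\beta g(s)\qquad(0<s\le M). \tag{1.4}
$$

*For every $T$, problem (1.1) has exactly one solution on $[0,T]$, and $0<u\le M$ for $t>0$. Estimates (1.2) and (1.3) hold, with constants depending also on $M$ and on the number $m$ in (6.1).*

*If $\inf u_0>0$, there are $\lambda=\lambda(d,A,\kappa,\beta)$ and a time-independent $C$ such that*

$$
u(x,t)\ge\exp(-Ce^{\lambda t}),\qquad \mathcal H^{d-1}(\Gamma(t)\cap B(x,\rho))\le C(\rho^{d-1}+e^{\lambda t}\rho^d). \tag{1.5}
$$

Condition (1.4) holds for all positive multiples of $s$, of $s^p$ with $p\ge1$, and of $1-e^{-s}$.

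**Corollary 3.** *Under the assumptions of [CLM], if $g'$ is locally Lipschitz, the solution in the sense of [CLM, Definition 1.1] is unique.*

The main new statements are uniqueness and stability in Theorem 1, all of Theorem 2, and Corollary 3. Existence in Theorem 1 is a modest extension of [CLM]. We prove it because we need the time estimate in (1.2) without their logarithmic loss. I do not prove uniqueness for merely Lipschitz $g$, and I do not treat melting or unequal diffusivities.

### Method

The starting point is the scheme of Chiesa and Stefanelli [CS] for accretion in viscoelastic solids. They encode the front by a time-of-attachment function, which solves an eikonal equation with the bulk field evaluated at the time of attachment. They solve the front and bulk problems in turn, and identify the interfacial term by the coarea formula. The minimal time function also appears in [CLM].

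Two further arguments give the new results. For uniqueness, we compare two temperatures only after integrating along a path, where a cancellation gives an Osgood estimate. For degenerate laws, we bound the area of the front using only the oscillation of $\log g(u)$, and control this oscillation by a multiplicative heat estimate.

## 2. Geometry of the front

Write $E^h=\{\operatorname{dist}(\cdot,E)\le h\}$, and let $B_\rho$ be an arbitrary ball of radius $\rho$. Suppose $E$ is $(n,A,r)$-thin, with $d-1\le n\le d$. Elementary covering arguments give the following, with $C=C(d)$.

- **(T1)** $E$ is $(n,Ck^dA,kr)$-thin for $k\ge1$. If $E$ is bounded, it is $(n,A',\infty)$-thin, with $A'$ depending on $d$, $A$ and a bound for $\operatorname{diam}E/r$.
- **(T2)** $|E^h\cap B_\rho|\le CAh^{d-n}\rho^n$ for $h>0$ and $\rho\le r$.
- **(T3)** If $n=d-1$, then $\mathcal H^{d-1}(E\cap B_\rho)\le CA(\rho^{d-1}+\rho^d/r)$ for all $\rho>0$.

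Let $K$ grow with speed $c$, where $0\le c\le b$. By (F2) the family is increasing, and by (F1) we have $K(t+h)\subset K(t)^{bh}$. Hence $\theta$ is well defined and $K(t)=\{\theta\le t\}$. Set

$$
\mathcal N=\{(x,t):0\le t\le T,\ \operatorname{dist}(x,\partial K_0)\le bt\}.
$$

This compact set contains every $\Gamma(t)\times\{t\}$.

**Lemma 2.1 (locality).** *If $\tilde c$ is continuous, $0\le\tilde c\le b$, and $\tilde c=c$ on $\mathcal N$, then $K$ also grows with speed $\tilde c$.*

*Proof.* Only paths ending outside $K_0$ need attention. In (F1), replace the part of the path before its last visit to $K_0$ by a constant path. In (F2), discard the part before the last visit to $K_0$, if there is one. In both cases the resulting path has its graph in $\mathcal N$. ∎

For the rest of this section, assume $0<a\le c\le b$. By (F2) and closedness, $K(t)^{ah}\subset K(t+h)$. So $\min(\theta,T)$ is Lipschitz and $\partial K(t)\subset\Gamma(t)$.

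Suppose $0<\theta(x)=t<T$. By (F2), the Lipschitz constant of $\theta$ on a small ball about $x$ is at most $1/c(x,t)+o(1)$. By (F1), there are points with $\theta\le t-h$ within distance $c(x,t)h+o(h)$ of $x$. Therefore

$$
c(x,\theta(x))\,|\nabla\theta(x)|=1\quad\text{a.e. in }\{0<\theta<T\}.
$$

The measure $\partial_t\mathbf 1_{K(t)}$ acts by $\varphi\mapsto\int_{\{0<\theta<T\}}\varphi(x,\theta(x))\,dx$. The coarea formula now gives

$$
\partial_t\mathbf 1_{K(t)}=\mu_t\,dt,\qquad \mu_t=c(\cdot,t)\,\mathcal H^{d-1}|_{\Gamma(t)}. \tag{2.1}
$$

Obtaining interior cones from the near-straightness of optimal paths is an idea of [SB, CLM]. In the version below, the constants do not depend on $a$, $b$ or $t$. This is essential for Theorem 2.

**Lemma 2.2 (thin fronts).** *Let $\alpha\in[0,1]$ and $r\in(0,1]$. Suppose*

$$
|\log c(x,s)-\log c(y,s)|\le\tfrac15\big(|x-y|/r\big)^\alpha\qquad(0<|x-y|\le r,\ s\le t). \tag{2.2}
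$$

*Then $\Gamma(t)$ is $(n,C,r)$-thin, with $C=C(d,\alpha,A)$. Here $n=d-1$ if $\alpha>0$, and $n=n_d\in(d-1,d)$ if $\alpha=0$.*

*Proof.* We may assume $t>0$.

*Step 1: interior balls.* Fix $x\in\Gamma(t)$ and a path $\gamma$ as in (F1). Put $R(x)=\int_0^tc(x,s)\,ds$. For $0\le\rho\le\min(R(x),r/4)$, define $s(\rho)$, $y(\rho)$ and $\varepsilon(\rho)$ by

$$
\int_{s(\rho)}^tc(x,s)\,ds=\rho,\qquad y(\rho)=\gamma(s(\rho)),\qquad \varepsilon(\rho)=\tfrac14(4\rho/r)^\alpha.
$$

By (2.2), $|c(z,s)/c(x,s)-1|\le\varepsilon(\rho)\le\frac14$ when $|z-x|\le4\rho$. Since $y(0)=x$, it follows that $|y'|\le1+\varepsilon(\rho)$ on $[0,\rho]$.

Let $z$ lie in the open ball $B(y(\rho),(1-\varepsilon(\rho))\rho)$, which is contained in $B(x,2\rho)$. Start from $y(\rho)$ at time $s(\rho)$ and move straight to $z$ with speed $(1-\varepsilon')(1-\varepsilon(\rho))c(x,s)$. For small $\varepsilon'>0$ we arrive before time $t$. By (F2),

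$$
B\big(y(\rho),(1-\varepsilon(\rho))\rho\big)\subset B(x,2\rho)\cap\{\theta<t\}. \tag{2.3}
$$

In particular, this ball does not contain $x$.

*Step 2: cones when $\alpha>0$.* Put $e_\rho=(y(\rho)-x)/\rho$, the mean of $y'$ over $[0,\rho]$. Step 1 gives $\big||e_\rho|-1\big|\le\varepsilon(\rho)$, and so

$$
\frac1\rho\int_0^\rho|y'-e_\rho|^2\le(1+\varepsilon(\rho))^2-(1-\varepsilon(\rho))^2=4\varepsilon(\rho).
$$

Hence $|e_{\rho'}-e_\rho|^2\le8\varepsilon(\rho)$ for $\rho'\in[\rho/2,\rho]$. Summing over dyadic scales gives a unit vector $e(x)$ with $|e_\rho-e(x)|\le C_\alpha(\rho/r)^{\alpha/2}$. Choose $\eta\le\frac14$ with $C_\alpha\eta^{\alpha/2}\le\frac14$. Then

$$
B(x+\rho e(x),\rho/2)\cap\Gamma(t)=\emptyset\qquad\text{for }0<\rho\le\min(R(x),\eta r). \tag{2.4}
$$

When $\alpha=0$, put $\eta=\frac14$.

*Step 3: small scales.* Fix $\sigma\le r$ and a nonempty set $E=\Gamma(t)\cap B(z,\sigma)$. Put $\ell=\min(\inf_ER,\eta r)$. We claim that $E$ is $(n,C,\ell)$-thin.

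Let $\alpha>0$. Split $E$ into $C(d)$ classes, in each of which $|e(x)-e|\le\frac14$ for one unit vector $e$. Let $\pi$ be the projection onto $e^\perp$. Take $x,x'$ in one class with $|x-x'|\le\ell$, ordered so that $\rho=(x'-x)\cdot e\ge0$. By (2.4), $|\pi(x'-x)|\ge\rho/4$. Hence $|x'-x|\le5|\pi(x'-x)|$. So on a ball of radius $\ell/2$, each class embeds in $\mathbb R^{d-1}$ with bounded distortion. This proves the claim.

Let $\alpha=0$, and let $Q$ be a cube of side $l\le\ell$. Either the concentric cube of side $l/2$ misses $E$, or (2.3) with $\rho=l/8$ gives a ball of radius $3l/32$ in $Q\setminus E$. So for some integer $k=k(d)\ge2$, one of the $k^d$ equal subcubes of $Q$ misses $E$. Iteration proves the claim with $n_d=\log(k^d-1)/\log k$.

*Step 4: the remaining scales.* We must cover $E$ by $C(\sigma/h)^n$ balls of radius $h\le\sigma$. If $\ell\ge\eta r/2$ or $\ell\ge\sigma$, use Step 3 and (T1).

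Otherwise $\ell=\inf_ER$. By (2.2), $R(x)\le e^{2/5}\ell\le2\ell\le r/4$ on $E$. Since $y(R(x))\in K_0$ and $x\notin K_0$, we get $E\subset(\partial K_0)^{3\ell}$. Put $h'=\max(h,\ell)\le\sigma$. By (D), $E$ is covered by $C(\sigma/h')^{d-1}$ balls of radius $h'$. If $h<\ell$, Step 3 covers the part of $E$ in each of them by $C(\ell/h)^n$ balls of radius $h$. The total is at most $C(\sigma/h)^n$. ∎

In the next lemma, the difference of the speeds enters only through a signed integral.

**Lemma 2.3 (comparison).** *For $i=1,2$, let $c_i$ be continuous with values in $[a,b]$, and suppose $|c_i(x,s)-c_i(y,s)|\le N\omega(|x-y|)$. Let $K_i$ be the reachable family from $K_0^i$, and put $D(t)=d_H(K_1(t),K_2(t))$. Suppose*

$$
\Big|\int_{t_0}^t(c_1-c_2)(\gamma(s),s)\,ds\Big|\le\mathcal E\qquad(t_0\le t\le t_1)
$$

*for every $b$-Lipschitz path with $\gamma(0)\in K_0^1\cup K_0^2$. Then $D\le f$ on $[t_0,t_1]$, where*

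$$
f'=N\omega(f),\qquad f(t_0)=D(t_0)+\mathcal E.
$$

*Proof.* Let $\gamma$ be a $c_1$-path from $K_0^1$ to a given point of $K_1(t)$. Choose $z$ with $|z|\le D(t_0)$ and $\gamma(t_0)+z\in K_2(t_0)$.

Put $\sigma_1(s)=\int_{t_0}^sc_1(\gamma(\tau),\tau)\,d\tau$. The curve $\xi=\gamma\circ\sigma_1^{-1}$ is $1$-Lipschitz. Extend it by constants. By Peano's theorem, solve

$$
\dot\sigma_2=c_2(\xi(\sigma_2)+z,s),\qquad \sigma_2(t_0)=0.
$$

Then $\zeta=\xi\circ\sigma_2+z$ is a $c_2$-path, so $\zeta(t)\in K_2(t)$. The function $\psi=|z|+|\sigma_1-\sigma_2|$ bounds $|\gamma-\zeta|$. Adding and subtracting $c_2(\gamma(s),s)$ in $\dot\sigma_1-\dot\sigma_2$ gives

$$
\psi(s)\le D(t_0)+\mathcal E+N\int_{t_0}^s\omega(\psi).
$$

Thus $\psi\le f$ by Osgood's lemma. Now exchange the two indices. ∎

Since $\int_0^1dh/\omega(h)=\infty$, we have $f\to0$ uniformly on bounded intervals as $f(t_0)\to0$.

## 3. Every solution is regular

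In Sections 3–5, $g$ is as in Theorem 1. Let $p_\tau$ be the heat kernel and $P_\tau$ the heat semigroup. Summing over a grid of mesh $\sqrt\tau$ gives, for any measure $\nu$,

$$
\|\nabla^kP_\tau\nu\|_\infty\le C\tau^{-(d+k)/2}\sup_x|\nu|(B(x,\sqrt\tau)),\qquad k=0,1,2. \tag{3.1}
$$

We also use

$$
\int_0^T\tau^{-1/2}\min(1,h/\sqrt\tau)\,d\tau\le C_T\,\omega(h). \tag{3.2}
$$

**Lemma 3.1.** *Suppose $|\nu_s|(B_\rho)\le H\rho^{d-1}$ for all balls and all $s\le T$. Then $Z(\cdot,t)=\int_0^tP_{t-s}\nu_s\,ds$ satisfies $|Z|\le C_TH$ and*

$$
|Z(x,t)-Z(y,t')|\le C_TH\big(\omega(|x-y|)+|t-t'|^{1/2}\big).
$$

*Proof.* By (3.1), $\|\nabla^kP_\tau\nu_s\|_\infty\le CH\tau^{-(k+1)/2}$. This gives the bound on $Z$ and, with (3.2), the spatial estimate. Since $\partial_\tau P_\tau=\Delta P_\tau$, a time increment $h$ changes $Z$ by at most

$$
CH\Big(\sqrt h+\int_0^\infty\min(\tau^{-1/2},h\tau^{-3/2})\,d\tau\Big)\le CH\sqrt h.\qquad∎
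$$

For any solution, uniqueness for the linear heat equation gives, almost everywhere,

$$
u=P_tu_0-\kappa S,\qquad S(x,t)=\int_{\{0<\theta<t\}}p_{t-\theta(y)}(x-y)\,dy. \tag{3.3}
$$

This formula does not need a positive lower bound on the speed. When there is one, (2.1) gives $S(\cdot,t)=\int_0^tP_{t-s}\mu_s\,ds$.

Call a solution *$N$-regular* if:

- $|u|\le N$, and the first estimate in (1.2) holds with constant $N$;
- every $\Gamma(t)$ is $(d-1,N,\infty)$-thin;
- $K$ is the reachable family for the speed $g(u)$.

**Proposition 3.2.** *Every solution is $N$-regular for some $N$.*

*Proof.* Compose $c=g(u)$ with the nearest-point projection onto a large closed ball. By Lemma 2.1, $K$ grows with this uniformly continuous speed. So (2.2) holds with $\alpha=0$ and some $r$. By Lemma 2.2 and (T1), all the fronts are $(n_d,C,\infty)$-thin.

Put $\alpha=d-n_d\in(0,1)$. If $0\le t_2-t_1\le\rho^2$, then $K(t_2)\setminus K(t_1)\subset\Gamma(t_1)^{b\rho^2}$. By (T2),

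$$
|(K(t_2)\setminus K(t_1))\cap B_\rho|\le C\rho^{d+\alpha}.
$$

Let $\rho_j=2^{-j}\sqrt T$. Let $S_j$ be the part of the integral in (3.3) where $\rho_j^2/4\le t-\theta<\rho_j^2$. Summing over a grid gives

$$
|S_j|\le C\rho_j^\alpha,\qquad |\nabla S_j|\le C\rho_j^{\alpha-1}.
$$

Each $S_j$ is continuous by dominated convergence, since the fronts are Lebesgue-null. So $S=\sum_{j\ge0}S_j$ is continuous and uniformly $C^\alpha$ in $x$, and (3.3) holds everywhere.

Now (2.2) holds with this $\alpha>0$ and some $r$. Hence the fronts are $(d-1,C,\infty)$-thin. Property (T3) and Lemma 3.1 give (1.2).

Finally, $K$ lies between the reachable families for $(1-\varepsilon)c$ and $c$. By Lemma 2.3, their distance tends to zero with $\varepsilon$. Since $K(t)$ is closed, $K$ is the reachable family for $c$. ∎

## 4. Existence for positive laws

Define

$$
[f]_r=\sup_{0<|x-y|\le r}|f(x)-f(y)|\,\big(r/|x-y|\big)^{1/2}.
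$$

This seminorm is nondecreasing in $r$. Condition (2.2) with $\alpha=\frac12$ says that $[\log c(\cdot,s)]_r\le\frac15$ for $s\le t$.

Let $\Lambda\ge1$ be a Lipschitz constant of $\log g$. Put $r(t)=r_0e^{-\lambda t}$, where $r_0\le1$ and $\lambda>0$. Let $X$ be the set of functions $v$ on $\mathbb R^d\times[0,T]$ satisfying

$$
[v(\cdot,t)]_{r(t)}\le\frac1{5\Lambda},\qquad |v|\le N,\qquad |v(x,t)-v(y,s)|\le N\big(\omega(|x-y|)+|t-s|^{1/2}\big).
$$

This set is nonempty, convex, and compact for locally uniform convergence. For $v\in X$, take the reachable family for the speed $g(v)$. Define $\Phi v=P_tu_0-\kappa S$ as in (3.3).

By Lemma 2.2 and (T3), $\mu_s(B_\rho)\le C(\rho^{d-1}+\rho^d/r(s))$. For $h=|x-y|\le r(t)$, estimates (3.1) and (3.2) give

$$
\begin{aligned}
|\Phi v(x,t)-\Phi v(y,t)|&\le Ch+C\int_0^t\Big(\tau^{-1/2}+\frac{e^{-\lambda\tau}}{r(t)}\Big)\min\Big(1,\frac h{\sqrt\tau}\Big)d\tau\\
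&\le C\omega(h)+\frac{Ch}{\sqrt\lambda\,r(t)}.
\end{aligned}
$$

Here $C$ does not depend on $r_0$, $\lambda$ or $N$. Thus $[\Phi v(\cdot,t)]_{r(t)}\le C(\sqrt{r_0}+\lambda^{-1/2})$. Fix $r_0$ and $\lambda$ so that this is at most $1/(5\Lambda)$.

By (T1), the fronts are now $(d-1,C',\infty)$-thin, with $C'$ independent of $N$. Lemma 3.1 therefore lets us fix $N$ with $\Phi(X)\subset X$.

Suppose $v_j\to v$ in $X$. Lemma 2.3 gives $d_H(K_j(t),K(t))\to0$ uniformly in $t$. For nonempty compact sets,

$$
d_H(E,F)\le\delta\quad\Longrightarrow\quad E\triangle F\subset(\partial E)^\delta\cup(\partial F)^\delta. \tag{4.1}
$$

So (T2) gives $\mathbf 1_{K_j}\to\mathbf 1_K$ in $L^1$. Every limit point of $\Phi v_j$ in $X$ then solves the same linear problem as $\Phi v$, and so equals $\Phi v$. Hence $\Phi$ is continuous.

The Schauder–Tychonoff theorem gives a fixed point. It is a solution, and its regularity constant depends only on the quantities listed in Theorem 1.

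## 5. Uniqueness and stability

Let $(u_i,K_i)$, $i=1,2$, be $N$-regular solutions, and put $D(t)=d_H(K_1(t),K_2(t))$. Constants in this section depend only on $d,T,\kappa,g,N$.

We integrate in time, as in the Duvaut transform [Du], and then use Young's dyadic argument [Yo] at the critical exponents $\frac12+\frac12=1$. Only one logarithm is lost. This allows an Osgood iteration in the spirit of Yudovich [Yu].

**Lemma 5.1 (cancellation along paths).** *Let $0<\delta\le1$. Suppose $\|u_0^1-u_0^2\|_\infty\le\delta$ and $D\le\delta$ on $[0,t_1]$. Let $\gamma$ be $b$-Lipschitz, and let $J\subset[0,t_1]$ be an interval of length $\tau\le1$. Then*

$$
\Big|\int_J(u_1-u_2)(\gamma(s),s)\,ds\Big|\le C\big(\delta\sqrt\tau+\omega(\delta)\tau\big), \tag{5.1}
$$

$$
\Big|\int_J\big(g(u_1)-g(u_2)\big)(\gamma(s),s)\,ds\Big|\le C\big(\delta\sqrt\tau+\omega(\delta)\tau\big). \tag{5.2}
$$

*Proof.* Let $S^{(i)}$ be the potential in (3.3) for the $i$-th solution. Put $w(\cdot,t)=\int_0^t(S^{(1)}-S^{(2)})(\cdot,s)\,ds$. By Fubini's theorem,

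$$
w(\cdot,t)=\int_0^tP_{t-s}f_s\,ds,\qquad f_s=\mathbf 1_{K_1(s)\setminus K_0^1}-\mathbf 1_{K_2(s)\setminus K_0^2}.
$$

We have $|f_s|\le1$. By (4.1) and (T2), also $\int_{B_\rho}|f_s|\le C\delta\rho^{d-1}$ for all $\rho$ and all $s\le t_1$. Hence (3.1) gives

$$
\|\nabla P_\sigma f_s\|_\infty\le C\sigma^{-1/2}\min(1,\delta/\sqrt\sigma).
$$

By (3.2) and Lemma 3.1, on $[0,t_1]$ we have

$$
|\nabla w|\le C\omega(\delta),\qquad |w(x,t)-w(x,t')|\le C\delta|t-t'|^{1/2}. \tag{5.3}
$$

The function $w$ is $C^1$, because the $S^{(i)}$ are continuous and $f$ is bounded. For $J=[s_1,s_2]$,

$$
\int_J\partial_tw(\gamma(s),s)\,ds=w(\gamma(s_2),s_2)-w(\gamma(s_1),s_1)-\int_J\dot\gamma(s)\cdot\nabla w(\gamma(s),s)\,ds.
$$

Since $u_1-u_2=P_t(u_0^1-u_0^2)-\kappa\,\partial_tw$, estimate (5.1) follows from (5.3).

For (5.2), write the integrand as $G(s)z(s)$, where

$$
z(s)=(u_1-u_2)(\gamma(s),s),\qquad G(s)=\int_0^1g'\big(u_2(\gamma(s),s)+\sigma z(s)\big)\,d\sigma.
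$$

By (1.2) and the Lipschitz continuity of $g'$ on $[-N,N]$, we have $\|G\|_{C^{1/2}}\le C$.

Divide $J$ into $2^n$ equal intervals $J'$, and put $I_n=\sum_{J'}G(\min J')\int_{J'}z$. By (5.1), $|I_0|\le C(\delta\sqrt\tau+\omega(\delta)\tau)$.

The difference $I_{n+1}-I_n$ is a sum of $2^n$ terms. Each is the increment of $G$ over the left half of some $J'$, multiplied by the integral of $z$ over the right half. So (5.1) gives

$$
|I_{n+1}-I_n|\le C2^n(2^{-n}\tau)^{1/2}\Big(\delta(2^{-n}\tau)^{1/2}+\omega(\delta)2^{-n}\tau\Big)\le C\tau\big(\delta+2^{-n/2}\omega(\delta)\big).
$$

Since $z$ is bounded, we also have $|\int_JGz-I_n|\le C\tau2^{-n/2}$. Take the least $n$ with $2^{-n/2}\le\delta$. Then $n\le C\log(e/\delta)$, and summation proves (5.2). ∎

*Proof of Theorem 1.* Let $\delta_0\in(0,1]$ bound the distance between the data.

**Claim.** There is $\tau_*\in(0,1)$ with the following property. If $\delta_0\le\delta\le\frac14$ and $D\le\delta$ on $[0,t_0]$, then $D\le4\delta$ up to time

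$$
t_2=\min\Big(T,\ t_0+\frac{\tau_*}{\log(e/\delta)}\Big).
$$

Let $t_1\le t_2$ be maximal with $D\le4\delta$ on $[0,t_1]$. By (5.2), applied with $4\delta$, Lemma 2.3 holds on $[t_0,t_1]$ with

$$
\mathcal E\le C\delta(\sqrt{\tau_*}+\tau_*)\le\delta/2
$$

for small $\tau_*$. So $f(t_0)\le3\delta/2$. While $f\le2\delta$, it increases by at most $C\omega(2\delta)(t_2-t_0)\le C\tau_*\delta<\delta/2$. Hence $D\le2\delta$ on $[t_0,t_1]$. As $D$ is continuous, $t_1=t_2$. This proves the claim.

Now iterate, with

$$
\delta_k=4^k\delta_0,\qquad L_k=\log(e/\delta_k),\qquad s_k=\sum_{j<k}\tau_*/L_j.
$$

Stop at the first $k$ for which $s_k\ge T$ or $\delta_k>\frac14$. Then $s_k\le T+1$, and $D\le\delta_k$ up to time $\min(s_k,T)$.

For $j<k$ we have $L_{j+1}=L_j-\log4\ge1$, so $\log(L_j/L_{j+1})\le5/L_j$. Summing gives $L_k\ge\nu_0L_0$, where $\nu_0=e^{-5(T+1)/\tau_*}$. Thus $\delta_k\le e\,\delta_0^{\nu_0}$. For small $\delta_0$ this is at most $\frac14$, so $s_k\ge T$ and

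$$
\sup_{[0,T]}D\le\bar\delta:=e\,\delta_0^{\nu_0}.
$$

Apply (5.1) to a constant path on an interval of length $\min(\bar\delta,T)$, and use the $C^{1/2}$ time regularity of $u_i$. This gives $\|u_1-u_2\|_\infty\le C\bar\delta^{1/2}$. So (1.3) holds with $\nu=\nu_0/2$ for small $\delta_0$. For the remaining $\delta_0\le1$ it holds after enlarging $C$.

By Proposition 3.2, this argument applies to any two solutions. For equal data, letting $\delta_0\to0$ proves uniqueness. The unique solution is therefore the one constructed in Section 4, which gives the stated dependence of the constants. ∎

## 6. Degenerate laws: proof of Theorem 2

We truncate $g$ near zero and show that the front never sees the truncation.

### Setup

Put $b=2\beta M$, and define $\mathcal N$ with this $b$. The function $P_tu_0$ is continuous and positive on the compact set $\mathcal N$. Fix $m>0$ with

$$
P_tu_0(x)\ge m\qquad\text{for }(x,t)\in\mathcal N. \tag{6.1}
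$$

In Steps 1–3, the constants $C,C_0,C_1,C_2$ depend only on $d,A,\kappa,\beta$. By (T3) and (3.1), there is $C_0\ge1$ such that

$$
\big\|P_\tau\big(\kappa\beta\,\mathcal H^{d-1}|_E\big)\big\|_\infty\le C_0(\tau^{-1/2}+1/r) \tag{6.2}
$$

whenever $E$ satisfies the conclusion of Lemma 2.2 with $\alpha=\frac12$ and scale $r$.

Set $\varepsilon=(10C_0)^{-2}$ and $L_0=\log(4M/m)\ge1$. The numbers $\lambda\ge1$ and $r_0\le1/\lambda$ will be fixed in Step 4. Define

$$
r(t)=r_0e^{-\lambda t},\qquad L(t)=L_0+\frac2\varepsilon\int_0^t\frac{ds}{r(s)},\qquad F(t)=Me^{-L(t)}.
$$

Then

$$
r(t)L(t)\le\varpi:=r_0L_0+\frac2{\varepsilon\lambda}. \tag{6.3}
$$

We require $\varpi\le1$.

Choose $\tilde g\le b$ satisfying the hypotheses of Theorem 1, with $\tilde g=g$ on $[F(T),M]$. Let $(u,K)$ be the solution for $\tilde g$. By (3.3), $u\le M$. Put $v=\max(u,F)$.

Let $\mathcal P(t)$ be the statement that, for all $s\le t$,

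$$
u(x,s)\ge F(s)\ \text{ whenever }(x,s)\in\mathcal N,\qquad [\log v(\cdot,s)]_{r(s)}\le\frac1{5\beta}.
$$

Assume $\mathcal P(t)$. We will improve both inequalities by a factor of two.

Up to time $t$, we have $g(v)=\tilde g(u)$ on $\mathcal N$. So $K$ grows with speed $g(v)$, by Lemma 2.1. By (1.4), $[\log g(v(\cdot,s))]_{r(s)}\le\frac15$. Since $r$ decreases, Lemma 2.2 applies to $\Gamma(s)$ with scale $r(s)$. We can therefore write

$$
\kappa\mu_s=u(\cdot,s)\,q_s,\qquad q_s=\kappa\frac{g(u)}u\,\mathcal H^{d-1}|_{\Gamma(s)},
$$

and (6.2) gives

$$
\|P_\tau q_s\|_\infty\le C_0\big(\tau^{-1/2}+1/r(s)\big). \tag{6.4}
$$

Abbreviate $r=r(t)$, $L=L(t)$ and $F=F(t)$. Put $t_0=\max(t-\varepsilon r,0)$. Duhamel's formula reads

$$
u(\cdot,t)=U-\int_{t_0}^tZ_s\,ds,\qquad U=P_{t-t_0}u(\cdot,t_0),\qquad Z_s=P_{t-s}\big(u(\cdot,s)q_s\big)\ge0. \tag{6.5}
$$

### Step 1: a multiplicative lower bound

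Suppose first that $u(\cdot,t_0)\ge0$. We use the Brownian bridge identity, a standard tool for Schrödinger perturbations of the heat kernel:

$$
p_{t-s}(x-y)\,p_{s-t_0}(y-z)=p_{t-t_0}(x-z)\,p_\sigma(y-\bar y),
$$

where

$$
\frac1\sigma=\frac1{t-s}+\frac1{s-t_0},\qquad \bar y=\frac{(s-t_0)x+(t-s)z}{t-t_0}.
$$

Since $u(\cdot,s)\le P_{s-t_0}u(\cdot,t_0)$, this identity and (6.4) give

$$
Z_s\le k(s)\,U,\qquad k(s)=C_0\big((t-s)^{-1/2}+(s-t_0)^{-1/2}+1/r\big). \tag{6.6}
$$

Moreover $\int_{t_0}^tk\le C_0(4\sqrt{\varepsilon r}+\varepsilon)\le\frac12$. Hence

$$
U/2\le u(\cdot,t)\le U. \tag{6.7}
$$

If $t_0>0$, then $L(t)-L(t_0)\ge2e^{-\lambda\varepsilon r}\ge2/e>\log2$. Repeating the step $t\mapsto t_0$ reaches time zero after finitely many steps. Apply (6.7) successively along these times, starting from $u_0\ge0$. This justifies the assumption $u(\cdot,t_0)\ge0$ and gives

$$
u(\cdot,t)\ge\tfrac12e^{L_0-L(t)}P_tu_0. \tag{6.8}
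$$

By (6.1), it follows that $u(x,t)\ge2F(t)$ whenever $(x,t)\in\mathcal N$.

### Step 2: the oscillation of $\log v$ when $t_0>0$

We use the following kernel inequality, in the spirit of Hamilton's gradient estimate [H]:

$$
|\nabla p_\tau|\le C\sqrt{L/\tau}\,\big(p_\tau+e^{-L}p_{2\tau}\big)\qquad(L\ge1). \tag{6.9}
$$

For $|y|\le4\sqrt{L\tau}$, it follows from $|\nabla p_\tau(y)|=\frac{|y|}{2\tau}p_\tau(y)$. For larger $|y|$, use $|\nabla p_\tau(y)|\le C\tau^{-1/2}e^{-|y|^2/(16\tau)}p_{2\tau}(y)$.

Put $W=U+F$. By (6.7), $W\le3v(\cdot,t)$. We have $t-t_0=\varepsilon r$ and $0\le u\le M=e^LF$. So (6.9), (6.4) and (6.6) give

$$
|\nabla U|\le C\sqrt{L/r}\;W,\qquad |\nabla Z_s|\le C\sqrt{L/(t-s)}\;k(s)\,W.
$$

Since $rL\le1$, the first bound shows that $W$ varies by at most a constant factor on balls of radius $r$. For $h=|x-y|\le r$, formula (6.5) now gives

$$
\frac{|u(x,t)-u(y,t)|}{W(x)}\le Ch\sqrt{L/r}+C\int_{t_0}^tk(s)\min\Big(1,\frac{h\sqrt L}{\sqrt{t-s}}\Big)ds.
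$$

The three terms of $k$ contribute at most $C\omega(h\sqrt L)$, $Ch\sqrt L$ and $Ch\sqrt{L/r}$, respectively. As $h\le r\le1\le L$, the whole right side is at most $C\sqrt{hL}$.

Now use $|v(x,t)-v(y,t)|\le|u(x,t)-u(y,t)|$ and $W\le3v$, and exchange $x$ and $y$. With (6.3) we obtain

$$
[\log v(\cdot,t)]_r\le C_1\sqrt{rL}\le C_1\sqrt\varpi. \tag{6.10}
$$

### Step 3: the oscillation of $\log v$ when $t_0=0$

Here $t\le\varepsilon r$. So $L\le L_0+2$ and $v(\cdot,t)\ge m/(4e^2)$. For $h=|x-y|\le r$, property (T3) and estimates (3.1), (3.2) give

$$
\begin{aligned}
|u(x,t)-u(y,t)|&\le h\operatorname{Lip}u_0+CM\int_0^t\Big(\tau^{-1/2}+\frac1r\Big)\min\Big(1,\frac h{\sqrt\tau}\Big)d\tau\\
&\le C(M+\operatorname{Lip}u_0)\sqrt h.
\end{aligned}
$$

Hence

$$
[\log v(\cdot,t)]_r\le C_2\,\frac{M+\operatorname{Lip}u_0}{m}\,\sqrt{r_0}. \tag{6.11}
$$

At $t=0$ this bound holds without assuming $\mathcal P(0)$.

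### Step 4: existence

The constants $C_1$ and $C_2$ do not depend on $\lambda$, $r_0$ or $\tilde g$. First choose $\lambda=\lambda(d,A,\kappa,\beta)$ large, and then $r_0$ small, so that $\varpi\le1$ and the right sides of (6.10) and (6.11) are at most $1/(10\beta)$.

Then $\mathcal P(0)$ holds. By Steps 1–3, $\mathcal P(t)$ implies both of its own inequalities improved by a factor of two.

By (1.2) and interpolation, $t\mapsto\log v(\cdot,t)$ is continuous in the $C^{1/2}(\mathbb R^d)$ norm. Hence $t\mapsto[\log v(\cdot,t)]_{r(t)}$ is continuous. The minimum of $u/F$ over the time-$t$ section of $\mathcal N$ is also continuous in $t$. So the set of times at which $\mathcal P$ holds is open and closed in $[0,T]$, and $\mathcal P(T)$ holds.

In particular, $\tilde g(u)=g(u)$ on $\mathcal N$. By Lemma 2.1, $(u,K)$ solves the original problem. Positivity for $t>0$ follows from (6.8).

Estimates (1.2) and (1.3) follow from Theorem 1, because one $\tilde g$ works for all data with common $A$, $M$, $m$ and Lipschitz bound. If $\inf u_0>0$, take $m=\inf u_0$. Then $r_0$ does not depend on $T$, and (1.5) follows from (6.8), Lemma 2.2 and (T3).

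### Step 5: uniqueness

Let $(u',K')$ be any solution of the original problem. By (3.3) and continuity, $u'\le M$. So its speed is at most $b$.

Let $t_1\le T$ be maximal such that $u'\ge F(T)$ on $\mathcal N\cap\{t\le t_1\}$. Since $u_0\ge m>F(T)$ on $\partial K_0$, we have $t_1>0$. By Lemma 2.1, $(u',K')$ solves the problem for $\tilde g$ on $[0,t_1]$. By Theorem 1, it equals $(u,K)$ there.

Thus $u'\ge2F(T)$ on $\mathcal N\cap\{t\le t_1\}$. Continuity and compactness force $t_1=T$. ∎

## 7. Level-set solutions: proof of Corollary 3

In our notation, a solution in the sense of [CLM] is a bounded, uniformly continuous pair $(\phi,u)$ with the prescribed initial values and the following properties:

- $\phi_t=g(u)|\nabla\phi|$ in the viscosity sense;
- $\int_0^T\mathcal H^{d-1}(\{\phi(\cdot,t)=0\})\,dt<\infty$;
- $u_t-\Delta u+\kappa g(u)\,\mathcal H^{d-1}|_{\{\phi(\cdot,t)=0\}}=0$ in distributions.

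Put $K(t)=\{\phi(\cdot,t)\ge0\}$ and $c=g(u)$. The assumptions of [CLM] imply (D). We show that $(u,K)$ is a solution in our sense.

Choose positive, bounded, Lipschitz speeds $c_j^-\le c\le c_j^+$ that converge uniformly to $c$. For such speeds the comparison principle holds. Moreover, the solution of the level-set equation at $(x,t)$ is the maximum of its initial values over the starting points of admissible paths ending at $(x,t)$; see [CLM, Proposition 2.2 and its proof].

Consequently, for $t_0<t$, the set $K(t)$ contains every point reachable from $K(t_0)$ by a $c_j^-$-path. Also, every point of $K(t)$ is reachable from $K(t_0)$ by a $c_j^+$-path.

The first fact gives (F2). Apply the second backwards along a partition of $[0,t]$ with mesh $t/j$. This yields $c_j^+$-paths that end at a given $x\in K(t)$ and lie in $K(s)$ at each partition time $s$. Arzelà–Ascoli and the continuity of $\phi$ then give (F1).

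For $t>0$, continuity gives $\Gamma(t)\subset\{\phi(\cdot,t)=0\}$. Conversely, suppose $\phi(x,t)=0$ and $\theta(x)<t$. Comparison with the constant speed $a$ gives $\phi(y',s')\ge\phi(y,s)$ whenever $|y'-y|\le a(s'-s)$. So $\phi$ vanishes on the double cone

$$
\big\{(y,s):|y-x|\le a\min(s-\theta(x),\,t-s)\big\}.
$$

This contradicts the integrability of $\mathcal H^{d-1}(\{\phi(\cdot,s)=0\})$. Hence $\{\phi(\cdot,t)=0\}=\Gamma(t)$, and by (2.1) the two heat equations coincide.

By Theorem 1, $u$ is unique and satisfies (1.2). For a log-Lipschitz speed bounded between positive constants, the level-set equation with Lipschitz initial datum has a unique viscosity solution [CLM, Proposition 2.2]. So $\phi$ is unique too. ∎
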